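# A short proof of the Bridgeman–Wu bounds for harmonic Beltrami differentials and Weil–Petersson curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeman and Wu proved that a harmonic Beltrami differential of unit Weil–Petersson norm satisfies $|\mu(z)|^2\le 1/\operatorname{inj}(z)$ in the thin part of a hyperbolic surface. They deduced that the Weil–Petersson Ricci curvature is at least $-4/\ell_{\rm sys}$ at surfaces of short systole. We prove the pointwise bound, with the same constant and range, by counting the sheets of a single ball. One Cauchy estimate at a maximum point of $|\mu|$ then leads to all their curvature bounds.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H$ be a complete hyperbolic surface of finite area, of genus $g$ with $n$ cusps, where $3g-3+n\ge1$. A harmonic Beltrami differential has the form $\mu=\bar\phi/\sigma$. Here $\sigma$ is the hyperbolic metric, and $\phi$ is a holomorphic quadratic differential with at most simple poles at the punctures. These differentials form the tangent space of the moduli space $\mathcal M_g^n$ at $X$, with Weil–Petersson norm $\|\mu\|_2^2=\int_X|\mu|^2dA$.

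Write $\ell_\alpha$ for the length of a closed geodesic $\alpha$, and $\ell_{\rm sys}$ for the least such length. Put
$$\varepsilon=\operatorname{arcsinh}1\in(\tfrac23,\tfrac9{10}),\qquad \ell_*=\min(\ell_{\rm sys},2\varepsilon),$$
$$\ell(\mu)=\inf\{\ell_\alpha:\ \partial\ell_\alpha(\mu)\ne0\}\ \ge\ \ell_{\rm sys}.$$
As in [BW], let $P(X)^\perp$ be the space of $\mu$ such that $\partial\ell_\alpha(\mu)=0$ whenever $\ell_\alpha\le\varepsilon$. Its elements satisfy $\ell(\mu)\ge\varepsilon>2/3$.

**Theorem 1.** *Let $\mu$ be a harmonic Beltrami differential with $\|\mu\|_2=1$.*

*(a) For every $z\in X$,*
$$|\mu(z)|^2\ \le\ \frac59\left\lceil\frac1{\sinh\operatorname{inj}(z)}\right\rceil\ \le\ \frac1{\min(\operatorname{inj}(z),\varepsilon)}.$$

*(b) We have*
$$\|\mu\|_\infty^2\ \le\ \frac2{\min(\ell(\mu),2\varepsilon)}\ \le\ \frac2{\ell_*}.$$

*(c) If $\ell(\mu)\ge2/3$, then $\|\mu\|_\infty^2\le5/3$.*

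**Theorem 2.** *The Weil–Petersson curvatures, normalized as in [BW], satisfy the following.*

*(a) $\operatorname{Ric}(\mu)\ge-4/\ell_*$ for every unit vector $\mu$, and $\operatorname{Sca}(X)\ge-4(3g-3+n)/\ell_*$.*

*(b) Every real plane containing $\mu\ne0$ has sectional curvature at least $-4/\min(\ell(\mu),2\varepsilon)$. If $\mu\in P(X)^\perp$, the curvature is at least $-10/3$.*

*(c) As $g\to\infty$,*
$$\frac1{\operatorname{Vol}(\mathcal M_g)}\int_{\mathcal M_g}\operatorname{Sca}(X)\,dX\asymp-g.$$

These statements contain all four results in the introduction of [BW]. The hypothesis $\ell_{\rm sys}\le2\varepsilon$ made there means that $\ell_*=\ell_{\rm sys}$, and the bound stated there for $P(X)^\perp$ is $-4$.

Proposition 1.1 of [BW] is written as a chain $|\mu(z)|^2\le1/\operatorname{inj}(z)\le2/\ell_{\rm sys}$. Since $\operatorname{inj}(z)\to0$ in a cusp, it has to be read as two upper bounds for $|\mu(z)|^2$. These are Theorem 1(a) and (b).

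### Previous work

Teo [Te] applied the mean value inequality on an embedded ball. This gives an explicit bound for $|\mu(z)|^2$ of order $\operatorname{inj}(z)^{-2}$.

Wolpert [W08, §2.2] combined the mean value inequality on a ball of fixed radius with the fact that its covering number is $O(1/\operatorname{inj})$. This method gives the right order of magnitude, with an unspecified constant. In [W12, Corollary 11] he obtained the sharp asymptotic bound $(2/\pi+o(1))/\ell_{\rm sys}$ for a fixed topological type.

Bridgeman and Wu [BW] obtained explicit bounds that are independent of the topology. In a collar they split the Laurent series of $\phi$ into three orthogonal parts. They compute the norm of one part, and control the other two by maximum principles and Teo's inequality on a subcollar. The resulting bound is combined with Teo's, and the minimum of the two is bounded numerically. Cusps are treated separately, and $P(X)^\perp$ requires a second numerical computation. Later papers quote these estimates, for example [BBB, Proposition 3.2] and the recent directional Ricci bound of Wu [Wu]. I know of no other proof with the constants of [BW].

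### What is new

The contribution is the proof, which has two steps.

1. We apply Wolpert's covering idea to Teo's inequality on the ball whose radius is exactly $\varepsilon$. This ball has at most $\lceil1/\sinh\operatorname{inj}(z)\rceil$ sheets, and that count alone gives the Bridgeman–Wu constant. The argument is the same in collars and cusps. It needs no Laurent series, subcollar or numerical optimization.
2. We examine a point where $|\mu|$ is largest. Cauchy's estimate shows that if $\sinh\operatorname{inj}\le1/2$ there, then the shortest loop through the point is homotopic to a closed geodesic $\alpha$ with $\partial\ell_\alpha(\mu)\neq0$. This handles cusps and $P(X)^\perp$ together. It also replaces $\ell_{\rm sys}$ by $\ell(\mu)$.

Theorem 1(a) uses only the Margulis lemma. Parts (b) and (c) also use Gardiner's formula for $\partial\ell_\alpha$. As in [BW], Theorem 2 uses the Tromba–Wolpert curvature formula, and its part (c) uses Mirzakhani's estimate for the mean of $1/\ell_{\rm sys}$. The auxiliary estimates of [BW] for the separate Laurent parts are neither used nor reproved.

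## 2. Coordinates at a thin point

We use the classical Margulis lemma for surfaces ([Y]; see also [Be, §8.3] or [H, §5]):

> Two elements of a torsion-free Fuchsian group commute if they both move a given point by less than $2\varepsilon$.

Fix a point of $X$ and a lift to $\mathbb H$, both denoted by $z$. Throughout, put
$$r=\operatorname{inj}(z)=\tfrac12\min_{h\in\Gamma\setminus\{1\}}d(z,hz),\qquad s=\sinh r.$$

Suppose that $s<1$, that is, $r<\varepsilon$. The centralizer of a nontrivial element of $\Gamma$ is infinite cyclic. Hence all elements moving $z$ by less than $2\varepsilon$ lie in one maximal cyclic subgroup $\langle\gamma\rangle$.

Choose the usual conformal coordinate $w=x+iy$ on $\mathbb H$ in which $\gamma(w)=w+L$, with $L>0$, and the metric is $|dw|/\lambda(y)$:

| type of $\gamma$ | domain | $\lambda(y)$ | $\sinh\frac12d(w,w+t)$ for $t>0$ |
|---|---|---|---|
| hyperbolic | $0<y<\pi$ | $\sin y$ | $\sinh(t/2)/\lambda(y)$ |
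| parabolic | $y>0$ | $y$ | $(t/2)/\lambda(y)$ |

The last column is the upper half-plane formula $\sinh\frac12d(\zeta,\zeta')=|\zeta-\zeta'|/(2\sqrt{\operatorname{Im}\zeta\operatorname{Im}\zeta'})$, with $\zeta=e^w$ or $\zeta=w$.

In both cases this expression is increasing and convex in $t$, and vanishes at $t=0$. So $d(z,\gamma z)=2r$, and
$$\sinh\tfrac12d(z,\gamma^kz)\ge|k|\,s\qquad(k\in\mathbb Z).\tag{1}$$

## 3. Proof of Theorem 1(a)

Let $B\subset\mathbb H$ be the open ball of radius $\varepsilon$ about $z$, and let $N=\lceil1/s\rceil$.

**The projection $B\to X$ is at most $N$-to-one.** If $s\ge1$, it is injective. Suppose $s<1$. If $w$ and $hw$ both lie in $B$, where $h\in\Gamma$, then
$$d(z,hz)\le d(z,hw)+d(hw,hz)<2\varepsilon.$$
Thus $h=\gamma^k$, and (1) gives $|k|<1/s$. A fibre in $B$ therefore consists of points $\gamma^kw$ whose exponents differ pairwise by at most $N-1$. There are at most $N$ such points. Hence
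$$\int_B|\mu|^2dA\le N.\tag{2}$$

**The mean value inequality** (as in [Te]). Use the unit disc model centred at $z$. Then $B=\{|\zeta|<t\}$ with $t=\tanh(\varepsilon/2)=\sqrt2-1$, and $|\mu|=(1-|\zeta|^2)^2|F(\zeta)|$ with $F$ holomorphic. The mean of $|F|^2$ on each circle about $0$ is at least $|F(0)|^2=|\mu(z)|^2$. Since $dA$ is $4(1-|\zeta|^2)^{-2}$ times Euclidean area,
$$\int_B|\mu|^2dA\ \ge\ |\mu(z)|^2\int_0^t8\pi\rho(1-\rho^2)^2\,d\rho\ =\ \frac{4\pi}3\bigl(1-(1-t^2)^3\bigr)|\mu(z)|^2.\tag{3}$$
The constant on the right is $\frac{4\pi}3(57-40\sqrt2)>\frac{4\pi}{3}\cdot0.43>\frac95$. So (2) and (3) give $|\mu(z)|^2\le5N/9$.

If $N\le2$, then $5N/9\le10/9<1/\varepsilon$. If $N\ge3$, then $5N/9<N-1<1/s<1/r$. ∎

## 4. Proof of Theorem 1(b) and (c)

In the coordinates of §2, write $\phi=f(w)\,dw^2$. Then $f$ is holomorphic and $L$-periodic, and $\mu=\lambda^2\bar f$. Let $a_0$ be the mean of $f$ over a horizontal period, which does not depend on the height.

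- If $\gamma$ is parabolic, then $q=e^{2\pi iw/L}$ is a coordinate at a puncture. Since $\phi$ has at most a simple pole there, $f=O(q)$. Thus $a_0=0$, and $|\mu|\to0$ in the cusp.
- If $\gamma$ is hyperbolic, its axis covers a closed geodesic $\alpha$ of length $L\le2r$. Gardiner's formula ([G]; see [W08, §2.3]) reads, in the strip coordinate,
$$\partial\ell_\alpha(\mu)=\frac1\pi\int_0^\pi\!\!\int_0^L\mu\,dx\,dy=\frac L2\,\overline{a_0}.$$

Consequently,
$$a_0\ne0\quad\Longrightarrow\quad\gamma\text{ is hyperbolic and }\ \ell(\mu)\le L\le2r.\tag{4}$$

Since $|\mu|\to0$ in every cusp, $|\mu|$ attains its maximum $M>0$. Take $z$ to be a maximum point. If $s>1/2$, part (a) gives $M^2\le10/9<1/\varepsilon$, which proves both (b) and (c).

Suppose $s\le1/2$. Put $y_0=\operatorname{Im}z$ and $\lambda_0=\lambda(y_0)$. The table in §2 gives $L\le2s\lambda_0$. The function $\lambda$ is $1$-Lipschitz and vanishes on the boundary of the domain. So the band $|y-y_0|\le\lambda_0/2$ lies in the domain, and $\lambda\ge\lambda_0/2$ on it. Therefore $|f|\le4M/\lambda_0^2$ on the band.

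Write $f(w)=\sum_k a_ke^{2\pi ik(w-z)/L}$. For $k\neq0$, computing $a_k$ on the line $y=y_0-\operatorname{sgn}(k)\lambda_0/2$ gives Cauchy's estimate
$$\lambda_0^2|a_k|\le4Me^{-\pi|k|\lambda_0/L}\le4Me^{-\pi|k|/(2s)}.$$
Summing over $k$, we get
$$M=\lambda_0^2|f(z)|\le\lambda_0^2|a_0|+\frac{8M}{e^{\pi/(2s)}-1}.\tag{5}$$
Since $e^{\pi/(2s)}\ge e^\pi>9$, this forces $a_0\ne0$. By (4), $r\ge\ell(\mu)/2$.

Part (a) now gives $M^2\le1/r\le2/\ell(\mu)$, proving (b). If $\ell(\mu)\ge2/3$, then $s\ge r\ge1/3$, and part (a) gives $M^2\le\frac59\cdot3=\frac53$, proving (c). ∎

## 5. Proof of Theorem 2

Let $D=2(2-\Delta)^{-1}$, where $\Delta\le0$ is the Laplacian of $X$. This operator is self-adjoint and nonnegative on $L^2$, fixes constants, and has norm $1$ on both $L^2$ and $L^\infty$. Write $[u,v]=\int_XD(u)\,v\,dA$. This form is symmetric, and
$$|[u,v]|\le\|u\|_2\|v\|_2,\qquad|[u,v]|\le\|u\|_\infty\|v\|_1.\tag{6}$$

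Let $\mu_1,\dots,\mu_{3g-3+n}$ be a unitary basis of the tangent space, and put $\beta=\sum_j|\mu_j|^2$. Let $\mu,\nu$ be unit vectors with $\operatorname{Re}\int_X\mu\bar\nu\,dA=0$. The curvature formulas of Tromba [Tr] and Wolpert [W86], in the normalization used in [BW], are
$$-\operatorname{Ric}(\mu)=\sum_j[\mu\bar\mu_j,\bar\mu\mu_j]+[\beta,|\mu|^2],\qquad\operatorname{Sca}=\sum_j\operatorname{Ric}(\mu_j),\tag{7}$$
$$K(\mu,\nu)=\operatorname{Re}[\mu\bar\nu,\mu\bar\nu]-\tfrac12[\mu\bar\nu,\bar\mu\nu]-\tfrac12[|\mu|^2,|\nu|^2].\tag{8}$$

**(a)** We use the extremal property of the Bergman density $\beta$, as Teo and Bromberg did (see [BW, §4]). Fix $z$ and a chart at $z$. The differential $\eta=\sum_j\overline{\mu_j(z)}\,\mu_j$ satisfies $|\eta(z)|=\|\eta\|_2^2=\beta(z)$. Theorem 1(b) gives $\beta(z)^2\le(2/\ell_*)\beta(z)$, so $\beta\le2/\ell_*$. By (6) and (7),
$$-\operatorname{Ric}(\mu)\le\int_X|\mu|^2\beta\,dA+\|\beta\|_\infty\le\frac4{\ell_*}.$$
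Summing over the basis gives the bound for the scalar curvature.

**(b)** Normalize $\mu$ and complete it to a real orthonormal basis $\mu,\nu$ of the plane. By (6), each of the three brackets in (8) has modulus at most $\|\mu\|_\infty^2$. Hence $K(\mu,\nu)\ge-2\|\mu\|_\infty^2$. Now apply Theorem 1(b) and (c).

**(c)** Here $n=0$. Each term $[\mu\bar\mu_j,\bar\mu\mu_j]$ in (7) is nonnegative, so $-\operatorname{Sca}\ge[\beta,\beta]$. Splitting $\beta$ into a constant and a function of mean zero gives
$$[\beta,\beta]\ge\frac{(\int_X\beta\,dA)^2}{\operatorname{Area}(X)}=\frac{(3g-3)^2}{4\pi(g-1)}.$$
Together with (a), this shows that on all of $\mathcal M_g$,
$$\frac{9(g-1)}{4\pi}\le-\operatorname{Sca}(X)\le12(g-1)\Bigl(\frac1{\ell_{\rm sys}}+\frac1{2\varepsilon}\Bigr).$$
Mirzakhani [M, Corollary 4.3] proved that $\int_{\mathcal M_g}\ell_{\rm sys}^{-1}\,dX\asymp\operatorname{Vol}(\mathcal M_g)$ as $g\to\infty$. Integrating the last display proves (c). ∎

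## 6. Two complements

The proofs of Theorems 1 and 2 are complete. The same two steps also recover two refinements found in the body of [BW].

### Smaller constants

The numerical computations in [BW] give about $0.835$, $1.67$ and $3.34$ in place of the stated constants $1$, $2$ and $4$. Adjusting the radius of our ball gives $0.8$, $1.6$ and $3.2$.

**Proposition 3.** *If $\|\mu\|_2=1$, then*
$$|\mu(z)|^2\le\frac{4}{5\sinh\operatorname{inj}(z)}\quad\text{whenever }\operatorname{inj}(z)\le\varepsilon.$$
*Moreover, $\|\mu\|_\infty^2\le1.6/\ell_*$ and $\operatorname{Ric}(\mu)\ge-3.2/\ell_*$.*

*Proof.* For any radius $R\le\varepsilon$, with $t=\tanh(R/2)$, the argument of §3 gives
$$m\,|\mu(z)|^2\le\Bigl\lceil\frac{\sinh R}s\Bigr\rceil,\qquad m=\frac{4\pi}3\bigl(1-(1-t^2)^3\bigr)\ge4\pi t^2(1-t^2).$$
For $s\le1$, choose $\sinh R=s\lfloor1/s\rfloor\in[\frac12,1]$, so that the ceiling can be dropped. Then $t\in[\sqrt5-2,\sqrt2-1]$, and $t(1-t^2)^2$ is increasing on this interval. Since $\sinh R=2t/(1-t^2)$,
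$$\frac m{\sinh R}\ge2\pi t(1-t^2)^2\ge32\pi(\sqrt5-2)^3>\frac54.$$
This proves the first bound.

Now let $z$ be a maximum point of $|\mu|$. The derivation of (5) is valid for all $s<1$. If $s\le0.71$, then $e^{\pi/(2s)}>9$, so $a_0\ne0$ and $r\ge\ell_{\rm sys}/2$. The first bound gives $M^2\le1.6/\ell_{\rm sys}$.

If $s>0.71$, take $t^2=1/10$. Then $\sinh R=2\sqrt{10}/9<s$ and $m=\frac{4\pi}3\cdot0.271>\frac98$. So $M^2\le8/9<1.6/(2\varepsilon)$.

The Ricci bound follows as in §5. ∎

### The sharp asymptotic constant

The following form of Wolpert's bound, uniform in the topology, is also due to Bridgeman and Wu.

**Proposition 4.** *For every $c>2/\pi$ there is $\delta>0$, depending only on $c$, such that $\|\mu\|_\infty^2\le c\,\|\mu\|_2^2/\ell_{\rm sys}$ whenever $\ell_{\rm sys}\le\delta$.*

*Proof.* Normalize $\|\mu\|_2=1$, let $z$ be a maximum point, and let $0<s_0\le1/2$.

Suppose first that $s\le s_0$. By (4) and (5), $\gamma$ is hyperbolic and
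$$|a_0|\ge\theta M,\qquad\theta=1-\frac8{e^{\pi/(2s_0)}-1}.$$
Also $\sinh(L/2)\le s_0$, so $\gamma$ moves every point of the band $\{\sin y>s_0\}$ by less than $2\varepsilon$.

The quotient of this band by $\langle\gamma\rangle$ embeds in $X$. Indeed, if $w$ and $hw$ lie in the band, then $\gamma$ and $h^{-1}\gamma h$ commute by the Margulis lemma. So $h$ preserves the axis of $\gamma$, and $h\in\langle\gamma\rangle$ because $\Gamma$ is torsion-free.

By Cauchy–Schwarz in $x$,
$$1\ge\int_{\sin y>s_0}\int_0^L|f|^2\sin^2y\,dx\,dy\ \ge\ \ell_{\rm sys}\,M^2\,\theta^2\int_{\sin y>s_0}\sin^2y\,dy.$$
As $s_0\to0$, we have $\theta\to1$, and the last integral tends to $\pi/2$. So we can fix $s_0$, depending only on $c$, for which this gives $M^2\le c/\ell_{\rm sys}$.

If instead $s>s_0$, Theorem 1(a) gives $M^2\le\lceil1/s_0\rceil$. It therefore suffices to take $\delta=c/\lceil1/s_0\rceil$. ∎

## References

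[Be] A. F. Beardon, *The Geometry of Discrete Groups*, Graduate Texts in Mathematics 91, Springer, 1983.

[BBB] M. Bridgeman, J. Brock and K. Bromberg, *The Weil–Petersson gradient flow of renormalized volume and 3-dimensional convex cores*, arXiv:2003.00337.

[BW] M. Bridgeman and Y. Wu, *Uniform bounds on harmonic Beltrami differentials and Weil–Petersson curvatures*, J. Reine Angew. Math. 770 (2021); arXiv:1908.02535. Numbering refers to the arXiv version.

[G] F. P. Gardiner, *Schiffer's interior variation and quasiconformal mapping*, Duke Math. J. 42 (1975).

[H] Y. M. He, *On the displacement of generators of free Fuchsian groups*, arXiv:1706.09069.

[M] M. Mirzakhani, *Growth of Weil–Petersson volumes and random hyperbolic surfaces of large genus*, J. Differential Geom. 94 (2013).

[Te] L.-P. Teo, *The Weil–Petersson geometry of the moduli space of Riemann surfaces*, Proc. Amer. Math. Soc. 137 (2009); arXiv:0807.1429.

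[Tr] A. J. Tromba, *On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichmüller space with respect to its Weil–Petersson metric*, Manuscripta Math. 56 (1986).

[W86] S. A. Wolpert, *Chern forms and the Riemann tensor for the moduli space of curves*, Invent. Math. 85 (1986).

[W08] S. A. Wolpert, *Behavior of geodesic-length functions on Teichmüller space*, J. Differential Geom. 79 (2008); arXiv:math/0701556.

[W12] S. A. Wolpert, *Geodesic-length functions and the Weil–Petersson curvature tensor*, J. Differential Geom. 91 (2012); arXiv:1008.2293.

[Wu] Y. Wu, *The Weil–Petersson diameter of moduli space for large genus*, arXiv:2610.19707.

[Y] A. Yamada, *On Marden's universal constant of Fuchsian groups*, Kodai Math. J. 4 (1981), 266–277.
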